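\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The Yule-$\Lambda$ Nested Coalescent: All Equilibrium Distributions of the Number of Lineages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.5in}
\begin{abstract}
In the Yule-$\Lambda$ nested coalescent, species merge along a Yule tree of rate $c$, and the lineages within a species follow a $\Lambda$-coalescent. In equilibrium, the number of lineages in a species solves a recursive distributional equation (RDE). We determine all solutions of this equation, for every $\Lambda$ and every $c>0$. Uniqueness fails exactly when the $\Lambda$-coalescent does not come down from infinity and $\Lambda(\{1\})<c<\int x^{-1}\Lambda(dx)$. In that range there is one solution with finite mean, one with an atom at infinity, and a continuum of solutions in between. These are indexed by a positive number, or by a logarithmically periodic function if $\Lambda$ is lattice. We describe their tails and show that each of them is a limit of the nested coalescent.
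\end{abstract}

\section{Introduction}
A nested coalescent follows the ancestry of a sample of genes inside the ancestry of the species that carry them. Mergers of species bring more lineages into one species, and mergers of genes remove them. This paper describes all the ways in which the two effects can balance when the species tree is a Yule tree. We first recall the $\Lambda$-coalescent and the earlier work.

\subsection{The $\Lambda$-coalescent}
Let $\Lambda$ be a probability measure on $[0,1]$, and let $X$ have law $\Lambda$. In the $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, any $k\geqslant2$ out of $n$ blocks merge at rate $\lambda_{n,k}=E[X^{k-2}(1-X)^{n-k}]$. Write $L_n(t)$ for the number of blocks at time $t$ in the restriction to $\{1,\ldots,n\}$. It increases to $L_\infty(t)$ as $n\to\infty$. The number of blocks jumps from $n$ to $k<n$ at rate $q_{n,k}=\binom{n}{n-k+1}\lambda_{n,n-k+1}$. Put
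\[
p=P(X=1),\qquad \theta=E[1/X]\in[1,\infty],\qquad
\gamma_n=\sum_{k<n}(n-k)q_{n,k}=\sum_{j=0}^{n-2}(n-1-j)E[(1-X)^j].
\]
The last formula shows that $\gamma_n/n$ increases to $\theta$. The coalescent is said to have dust if $\theta<\infty$, and to come down from infinity if
\begin{equation}\label{CDI}
\sum_{n=2}^\infty\frac1{\gamma_n}<\infty.
\end{equation}
By Schweinsberg's theorem \cite{Sch}, for $t>0$,
\begin{equation}\label{stay}
P(L_\infty(t)=\infty)=\begin{cases}0&\text{if (\ref{CDI}) holds},\\ e^{-pt}&\text{otherwise}.\end{cases}
\end{equation}
That theorem treats $p=0$. An atom at $1$ adds a merger of all blocks at an independent time of rate $p$. It also adds $p(n-1)$ to $\gamma_n$, which does not affect (\ref{CDI}) because $\gamma_n/n$ is monotone.

When $\theta<\infty$, define
\[
\Phi(\beta)=E\left[\frac{1-(1-X)^\beta}{X^2}\right],\qquad\beta>0.
\]
Then $\Phi(0+)=p$ and $\Phi(1)=\theta$. For $p<c\leqslant\theta$, there is a unique $\alpha_c\in(0,1]$ with $\Phi(\alpha_c)=c$. We call $\Lambda$ \emph{lattice} if $p<1$ and $1-X\in\{0,\varrho,\varrho^2,\ldots\}$ almost surely for some $\varrho\in(0,1)$. In that case $\theta<\infty$, and $\varrho$ will denote the smallest such number.

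\subsection{Nested Coalescents}
Nested coalescents were introduced in \cite{BDLS}. For the nested Kingman coalescent, the speed of coming down from infinity was found in \cite{BRSS}. The sizes of the species were studied in \cite{LS} through a coagulation-transport equation; see also \cite{ALS}.

The closest work is that of Gui, who introduced the model considered here and the RDE (\ref{RDE}) below. In \cite{Gui1} it is shown that the RDE has a unique solution when $\Lambda=\delta_0$. The paper \cite{Gui2} treats coalescents with dust. It proves that there is a unique solution with finite mean when $c<\theta<\infty$. It also obtains limits for the nested coalescent when all sample sizes are $1$ or all are infinite, and computes the mass at infinity of the second limit. Finally, it constructs a solution with infinite mean and no atom at infinity, assuming that $c<\Phi(1/2)$ and that $\Phi(n)=o(n^{\beta})$ for some $\beta<1$. (Theorem \ref{T1} shows that this last result also needs $c>p$, which is automatic when $p=0$.)

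When there is dust, the RDE resembles the fixed point equation of a smoothing transform. The solutions of such equations were classified in \cite{DL,ABM,AM}, where stable tails and periodic factors also appear. Those results do not apply here, since the number of surviving lineages is not a linear function of the initial number. We do borrow from that theory the use of a Choquet--Deny type theorem to obtain regular variation. Our other main tool is a dual branching process, with the product representation of McKean \cite{McK} and the multiplicative martingales of Neveu \cite{Nev}. A branching dual of a different kind is used in \cite{LS}.

\subsection{Definition of the Yule-$\Lambda$ Nested Coalescent Model}
We use the model of \cite{Gui2}. At time $0$ there are $s$ species, and species $k$ contains $n_k\in\mathbb N^+\cup\{\infty\}$ lineages. There are two kinds of transitions.

\medskip\noindent\textbf{Lineage mergers:} The lineages of each species run a $\Lambda$-coalescent, independently of the other species.

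\medskip\noindent\textbf{Species mergers:} Each species dies at rate $c>0$ and passes its lineages to a uniformly chosen surviving species. The process ends when the last species dies.

\medskip
For $m\leqslant s$, let $\tau_m^s$ be the time at which the number of species drops from $m$ to $m-1$. Let $N_1^s,\ldots,N_m^s$ be the numbers of lineages in the $m$ species that are alive just before $\tau_m^s$. Read backwards from $\tau^s_m$, the species tree is a Yule process of rate $c$, started from $m$ individuals and stopped just before it reaches size $s+1$.

\subsection{Main Results for the Yule-$\Lambda$ Nested Coalescent}
Let $\cS$ be the set of probability measures on the compact space $\mathbb N^+\cup\{\infty\}$, with the weak topology and the stochastic order $\preceq$. Write $\bar\mu(x)=\mu((x,\infty])$. For $\mu\in\cS$, let $G_c(\mu)$ be the law of $L_{W_1+W_2}(Y)$. Here $W_1$ and $W_2$ have law $\mu$, the time $Y$ is exponential with rate $c$, and these variables and the coalescent are independent. A \emph{solution} is a measure $\nu\in\cS$ satisfying the RDE
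\begin{equation}\label{RDE}
G_c(\nu)=\nu.
\end{equation}
The map $G_c$ is continuous and monotone. Hence $\nu_0=\lim_kG_c^k(\delta_1)$ and $\nu_\infty=\lim_kG_c^k(\delta_\infty)$ are the smallest and the largest solution. We call a solution \emph{heavy} if it has infinite mean and no atom at $\infty$.

\begin{Theo}\label{T1}
The following statements hold for every $\Lambda$ and every $c>0$.
\begin{enumerate}
\item[(i)] The solution $\nu_0$ has finite mean if and only if $c<\theta$. No other solution has finite mean.
\item[(ii)] The mass $\nu_\infty(\{\infty\})$ is $0$ if (\ref{CDI}) holds, and is $(1-p/c)^+$ otherwise. No other solution has an atom at $\infty$.
\item[(iii)] The RDE has more than one solution if and only if
\begin{equation}\label{NU}
\sum_{n=2}^\infty\frac1{\gamma_n}=\infty\qquad\text{and}\qquad p<c<\theta.
\end{equation}
\end{enumerate}
\end{Theo}

Under (\ref{NU}), the heavy solutions are therefore the solutions other than $\nu_0$ and $\nu_\infty$. The next two theorems list them.

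\begin{Theo}\label{T2}
Suppose that (\ref{NU}) holds and $\Lambda$ is not lattice. Then a heavy solution exists. Fix one and call it $\nu_1$. For each $a\in(0,\infty)$, there is exactly one solution $\nu_a$ with
\[
\bar\nu_a(n)\sim a\,\bar\nu_1(n),\qquad n\to\infty.
\]
The map $a\mapsto\nu_a$ is a continuous, stochastically increasing bijection from $[0,\infty]$ onto the set of all solutions. The tails are as follows.
\begin{enumerate}
\item[(i)] If $\theta<\infty$, then $\bar\nu_1$ is regularly varying with index $-\alpha_c$. Moreover, $n^{\alpha_c}\bar\nu_1(n)$ has a finite limit, which is positive if and only if $E[X^{-1}\log(1/X)]<\infty$.
\item[(ii)] If $\theta=\infty$, then $\bar\nu_1$ is slowly varying and $\log\bar\nu_1(n)\sim-(c-p)\sum_{k=2}^n1/\gamma_k$.
\end{enumerate}
\end{Theo}

\begin{Theo}\label{T3}
Suppose that (\ref{NU}) holds and $\Lambda$ is lattice. Let $\mathcal H$ be the set of right-continuous nonincreasing functions $H:(0,\infty)\to(0,\infty)$ with $H(x/\varrho)=\varrho^{\alpha_c}H(x)$ for all $x$. For each $H\in\mathcal H$, there is exactly one solution $\nu$ such that
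\begin{equation}\label{lattail}
\lim_{j\to\infty}\varrho^{-j\alpha_c}\,\bar\nu(x\varrho^{-j})=H(x)\quad\text{at all continuity points of }H.
\end{equation}
These are all the heavy solutions.
\end{Theo}

Every solution is a limit of the nested coalescent.

\begin{Theo}\label{T4}
Fix $m\in\mathbb N^+$ and let $s\to\infty$.
\begin{enumerate}
\item[(i)] If (\ref{NU}) fails, then $(N_1^s,\ldots,N_m^s)\to_d\nu_0^{\otimes m}$ for arbitrary sample sizes $n_k$.
\item[(ii)] Suppose that (\ref{NU}) holds and $\nu$ is a heavy solution. Let the $n_k$ be independent with common law $\mu$. If $\bar\mu(n)/\bar\nu(n)$ tends to $0$, $1$ or $\infty$, then $(N_1^s,\ldots,N_m^s)$ converges in distribution to $\nu_0^{\otimes m}$, $\nu^{\otimes m}$ or $\nu_\infty^{\otimes m}$ respectively.
\end{enumerate}
\end{Theo}

The conditions in (ii) are sufficient, and we do not claim that they are necessary.

As an example, let $\Lambda$ be the Beta$(2-b,b)$ distribution. For $1<b<2$, the solution is unique for all $c$. For $b=1$, which gives the Bolthausen--Sznitman coalescent, $\gamma_n\sim n\log n$. Every $c$ then admits a one-parameter family of heavy solutions, with tails $(\log n)^{-c+o(1)}$. For $0<b<1$, we have $\theta=1/(1-b)$. If $c<\theta$, each $C>0$ gives exactly one solution with tail asymptotic to $Cn^{-\alpha_c}$. If $c\geqslant\theta$, the only solution is $\delta_\infty$.

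Section 2 introduces the dual process. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Section 4.

\section{Duality and the Extremal Solutions to the RDE (\ref{RDE})}
Define the \emph{transform} of $\mu\in\cS$ by
\[
u_\mu(y)=1-\int(1-y)^n\mu(dn),\qquad y\in[0,1],
\]
where $(1-y)^\infty=\one_{\{y=0\}}$. It is concave and nondecreasing, with $y\leqslant u_\mu(y)\leqslant1$, $u_\mu(0)=0$ and $u_\mu(0+)=\mu(\{\infty\})$. As $y\downarrow0$, the ratio $u_\mu(y)/y$ increases to the mean of $\mu$. Convergence in $\cS$ is equivalent to pointwise convergence of the transforms on $(0,1]$. We write $u_0$ and $u_\infty$ for the transforms of $\nu_0$ and $\nu_\infty$.

For $y>0$, we have
\begin{equation}\label{abel}
u_\mu(y)=\sum_{j\geqslant0}\bar\mu(j)\,y(1-y)^j .
\end{equation}
By Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT}, for $\beta\in[0,1)$ the function $u_\mu$ is regularly varying at $0$ with index $\beta$ if and only if $\bar\mu$ is regularly varying at $\infty$ with index $-\beta$. In that case,
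\begin{equation}\label{karamata}
u_\mu(1/n)\sim\Gamma(1-\beta)\bar\mu(n).
\end{equation}

\subsection{A Branching Wright--Fisher Process}
Let $\pi(dx)=x^{-2}\Lambda(dx)$ on $(0,1]$. The $\Lambda$-Wright--Fisher process $(\xi_t,t\geqslant0)$ is the Feller process on $[0,1]$ with generator
\[
\cL f(y)=\frac{\Lambda(\{0\})}2y(1-y)f''(y)+\int\big[yf(y+x(1-y))+(1-y)f(y(1-x))-f(y)\big]\pi(dx).
\]
It is a martingale, it is absorbed at $0$ and $1$, and it satisfies the moment duality \cite{BL1,BL2}
\begin{equation}\label{dual}
E_y[(1-\xi_t)^n]=E[(1-y)^{L_n(t)}].
\end{equation}
This extends to $n=\infty$ by monotone convergence. Consequently,
\begin{equation}\label{Gu}
1-u_{G_c(\mu)}(y)=E_y\big[(1-u_\mu(\xi_Y))^2\big].
\end{equation}

Consider particles that move as independent copies of $\xi$ and split in two at rate $c$. Under $P_y$, we start from one particle at $y$. Let $\xi_t^i$ be the positions at time $t$, and let $(\mathcal F_t)$ be the natural filtration. For $f:[0,1]\to[0,1]$, put
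\[
M_t(f)=\prod_i\big(1-f(\xi_t^i)\big).
\]
We write $M_\infty(f)$ for the limit as $t\to\infty$ when it exists.

\begin{Lemma}\label{Lmart}
If $u$ is the transform of a solution, then $M_t(u)$ is a bounded right-continuous martingale. In particular, $M_\infty(u)$ exists almost surely and $u(y)=1-E_y[M_\infty(u)]$.
\end{Lemma}
\begin{proof}
Let $g=1-u$. By (\ref{Gu}) and the Markov property, the function $w(t,y)=g(y)$ solves
\[
w(t,y)=e^{-ct}E_y[g(\xi_t)]+\int_0^tce^{-cr}E_y[w(t-r,\xi_r)^2]\,dr.
\]
Conditioning on the first split shows that $E_y[M_t(u)]$ solves the same equation. By Gronwall's inequality there is only one bounded solution, so $E_y[M_t(u)]=g(y)$. The branching property now gives the martingale property. The paths are right-continuous because $u$ is continuous on $(0,1]$ and $0$ is absorbing.
\end{proof}

\begin{Lemma}\label{Llimit}
Let $\mu\in\cS$, and suppose that $M_\infty(u_\mu)$ exists $P_y$-almost surely for every $y$. Then $1-E_y[M_\infty(u_\mu)]$ is the transform of a solution $\nu$. If the sample sizes are independent with law $\mu$, then $(N_1^s,\ldots,N_m^s)\to_d\nu^{\otimes m}$.
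\end{Lemma}
\begin{proof}
The vector $(N_1^s,\ldots,N_m^s)$ is exchangeable, so the order of the species is irrelevant. Start $m$ independent particle systems from $y_1,\ldots,y_m$. Let $U_s$ be the time at which the total number of particles jumps from $s$ to $s+1$. Their genealogy before $U_s$ has the law of the species tree read backwards. Condition on this tree, apply (\ref{dual}) along each edge, and average over the sample sizes. This gives
\[
E\left[\prod_{l=1}^m(1-y_l)^{N_l^s}\right]=E\left[\prod_{l=1}^mM^{(l)}_{U_s-}(u_\mu)\right],
\]
where $M^{(l)}$ refers to the $l$th system. We used here that almost surely no particle jumps or is absorbed at a splitting time. Since $U_s\to\infty$, the right-hand side tends to $\prod_lE_{y_l}[M_\infty(u_\mu)]$. By compactness, the vector converges to a product law $\nu^{\otimes m}$ with $1-u_\nu(y)=E_y[M_\infty(u_\mu)]$. Conditioning on the first split gives $1-u_\nu(y)=E_y[(1-u_\nu(\xi_Y))^2]$, so $\nu$ is a solution by (\ref{Gu}).
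\end{proof}

\subsection{The Smallest and the Largest Solution}
Define the events
\[
A=\Big\{\sum_i\xi_t^i\to0\text{ as }t\to\infty\Big\},\qquad A_0=\Big\{\sum_i\xi_t^i=0\text{ for some }t\Big\}\subset A.
\]

\begin{Lemma}\label{Lextreme}
For every $\mu\in\cS$, almost surely
\begin{equation}\label{sandwich}
\one_{A_0}\leqslant\liminf_{t\to\infty}M_t(u_\mu)\leqslant\limsup_{t\to\infty}M_t(u_\mu)\leqslant\one_A.
\end{equation}
We have $u_0(y)=1-P_y(A)$ and $u_\infty(y)=1-P_y(A_0)$. A solution with finite mean equals $\nu_0$, and a solution with an atom at $\infty$ equals $\nu_\infty$.
\end{Lemma}
\begin{proof}
Let $Q_t=\prod_i(1-\xi_t^i)=M_t(u_{\delta_1})$. Between splits, $Q$ is a product of independent martingales, and a split of particle $i$ lowers it by $\xi^i_tQ_{t-}$. Hence
\[
Q_t+c\int_0^tQ_r\sum_i\xi_r^i\,dr
\]
is a martingale. It follows that $Q_t$ converges and that the integral over $[0,\infty)$ is finite almost surely. We also have
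\[
1-\sum_i\xi_t^i\leqslant Q_t\leqslant\exp\Big(-\sum_i\xi_t^i\Big).
\]
The first inequality gives $\int_0^\infty Q_r(1-Q_r)dr<\infty$, so $Q_\infty\in\{0,1\}$. The two inequalities together then give $Q_\infty=\one_A$. Clearly $M_\infty(u_{\delta_\infty})=\one_{A_0}$. Since $u_{\delta_1}\leqslant u_\mu\leqslant u_{\delta_\infty}$, we obtain (\ref{sandwich}).

By Lemma \ref{Lmart}, the transform of any solution lies between $1-P_y(A)$ and $1-P_y(A_0)$. By Lemma \ref{Llimit}, both bounds are transforms of solutions. They are therefore $u_0$ and $u_\infty$.

Let $u$ be the transform of a solution $\nu$. If $\nu$ has mean $K<\infty$, then $M_t(u)\geqslant1-K\sum_i\xi_t^i$. So $M_\infty(u)=\one_A$ and $u=u_0$.

Suppose instead that $\nu(\{\infty\})>0$. Outside $A_0$ there is a particle in $(0,1]$ at all times, so almost surely infinitely many splits occur in $(0,1]$. Each of them multiplies $M_t(u)$ by at most $1-\nu(\{\infty\})$. As $M_t(u)$ converges, its limit must be $0$. So $M_\infty(u)=\one_{A_0}$ and $u=u_\infty$.
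\end{proof}

\begin{Lemma}\label{Lbounds}
\begin{enumerate}
\item[(i)] If $c<\theta$, there are $K<\infty$ and $b<1$ such that $\operatorname{mean}(G_c(\mu))\leqslant K+b\operatorname{mean}(\mu)$ for all $\mu\in\cS$. In particular, $\nu_0$ has finite mean.
\item[(ii)] Suppose that (\ref{CDI}) fails, $G_c(\mu)\preceq\mu$ and $\mu(\{\infty\})>0$. Then $G_c^k(\mu)$ decreases to a solution with mass $(1-p/c)^+$ at $\infty$.
\item[(iii)] If $c\leqslant p$, then $\nu_0=\nu_\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Choose $K$ with $\kappa=\gamma_K/K>c$. Then $\gamma_n\geqslant\kappa(n-K)$ for all $n$. Since $\frac d{dt}E[L_n(t)]=-E[\gamma_{L_n(t)}]$, we get $E[L_n(t)]\leqslant K+ne^{-\kappa t}$. The bound follows with $b=2c/(c+\kappa)$, and Fatou's lemma gives the claim about $\nu_0$.

(ii) By (\ref{stay}), the map $G_c$ acts on the mass at $\infty$ by $r\mapsto c(2r-r^2)/(c+p)$. The iterates of any $r\in(0,1]$ tend to $(1-p/c)^+$. Along a decreasing sequence in $\cS$, the mass at $\infty$ passes to the limit.

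(iii) Let $d$ be the total variation distance between $\nu_0$ and $\nu_\infty$. Couple the two pairs of inputs optimally, and use the same coalescent and the same $Y$. The outputs agree if the inputs agree, or if a merger with $x=1$ occurs before $Y$. So $d\leqslant c(2d-d^2)/(c+p)\leqslant d-d^2/2$, and $d=0$.
\end{proof}

\section{Tails and Uniqueness of the Solutions to the RDE (\ref{RDE})}
Let $\nu$ be a solution with no atom at $\infty$, and let $u$ be its transform. Let $W,W_1,W_2$ be independent with law $\nu$. For bounded monotone $f$, we have
\begin{equation}\label{flux}
E\Big[\sum_{k<W}q_{W,k}\big(f(W)-f(k)\big)\Big]=c\,E\big[f(W_1+W_2)-f(W)\big].
\end{equation}
To see this, write the resolvent identity for the finite chain $L_n$, and average over $n=W_1+W_2$ using Tonelli's theorem.

Take $f(n)=e_n(y):=(1-y)^n$, and note that $\cL e_n=\sum_kq_{n,k}(e_k-e_n)$. The integrand in $\cL e_n$ is nonnegative by convexity, so Tonelli's theorem gives
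\begin{equation}\label{KPP}
\cL u+cu(1-u)=0\quad\text{on }(0,1).
\end{equation}
This is the generating function equation of \cite[Lemma 7]{Gui2}.

\subsection{Coalescents with Dust}
Suppose that $\theta<\infty$. Concavity gives
\begin{equation}\label{conc}
\begin{gathered}
0\leqslant u(y)-u(y(1-x))\leqslant xu(y),\\
0\leqslant y\big[u(y+x(1-y))-u(y(1-x))\big]\leqslant\min\{y,xu(y)\}.
\end{gathered}
\end{equation}
Since $\int x\,\pi(dx)=\theta$, we can rewrite (\ref{KPP}) as
\begin{equation}\label{dust}
\int\big[u(y)-u(y(1-x))\big]\pi(dx)=cu(y)(1-u(y))+B(y),
\end{equation}
where
\[
B(y)=y\int\big[u(y+x(1-y))-u(y(1-x))\big]\pi(dx).
\]
The left-hand side of (\ref{dust}) is at most $\theta u(y)$. Using also Fatou's lemma, we find
\begin{equation}\label{sqrt}
cu(y)^2\geqslant(c-\theta)u(y)+B(y),\qquad\liminf_{y\downarrow0}\frac{B(y)}y\geqslant\int u(x)\pi(dx)>0.
\end{equation}

Let $D_t$ be the product of $1-x$ over the points $(r,x)$ with $r\leqslant t$ of a Poisson process with intensity $dr\,\pi(dx)$. This is the frequency of the dust \cite{Pit}. Put $D=D_Y$, with $Y$ independent of the Poisson process. Then
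\begin{equation}\label{Dmom}
E[D^\beta]=\frac c{c+\Phi(\beta)}\ \ (\beta>0),\qquad P(D>0)=\frac c{c+p},\qquad P(D=1)=\frac c{c+\pi((0,1])}.
\end{equation}

We use the following theorem of Lau and Rao \cite{LR}. \emph{Let $\sigma$ be a finite measure on $[0,\infty)$ with $\sigma(\{0\})<1$. Let $f\geqslant0$ be continuous on $[0,\infty)$ and not identically zero, and suppose that $f(z)=\int f(z+\zeta)\sigma(d\zeta)$ for all $z\geqslant0$. Then $f(z)=e^{-\alpha z}h(z)$, where $\int e^{-\alpha\zeta}\sigma(d\zeta)=1$ and every point of the support of $\sigma$ is a period of $h$.}

\begin{Lemma}\label{Ldust}
Suppose that $\theta<\infty$ and $c>p$, and let $u$ be the transform of a heavy solution. Then $c\leqslant\theta$ and $\log u(y)/\log y\to\alpha_c$ as $y\downarrow0$. If $\Lambda$ is not lattice, then $u$ is regularly varying at $0$ with index $\alpha_c$.
\end{Lemma}
\begin{proof}
Dividing the first inequality in (\ref{sqrt}) by $u(y)$ and letting $y\downarrow0$ gives $c\leqslant\theta$. Thus $p<\theta$, so $\Lambda((0,1))>0$ and $\pi((0,1])>\theta\geqslant c$. The mean is infinite, so $y/u(y)\to0$. By (\ref{conc}) and dominated convergence, $B(y)/u(y)\to0$.

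Let $y_j\downarrow0$. The functions $v_j(z)=u(zy_j)/u(y_j)$ on $[0,1]$ are concave and nondecreasing, with $z\leqslant v_j(z)\leqslant1$. Along a subsequence they converge pointwise to a function $v$ with the same properties and $v(0)=0$. Evaluate (\ref{dust}) at $zy_j$ and divide by $u(y_j)$. Dominated convergence yields
\[
\int\big[v(z)-v(z(1-x))\big]\pi(dx)=cv(z),\qquad z\in(0,1].
\]
The function $v$ is Lipschitz on compact subsets of $(0,1]$, and $D_t$ is monotone and moves only by jumps. The compensation formula therefore gives
\[
E[v(zD_t)]=v(z)-c\int_0^tE[v(zD_r)]\,dr.
\]
Hence $E[v(zD_t)]=e^{-ct}v(z)$, and so $v(z)=2E[v(zD)]$.

Apply the Lau--Rao theorem to $f(z)=v(e^{-z})$ and $\sigma(d\zeta)=2P(-\log D\in d\zeta)$ on $[0,\infty)$. By (\ref{Dmom}), we have $\sigma(\{0\})<1<\sigma([0,\infty))$. The exponent is therefore positive, and it equals $\alpha_c$. The support of $\sigma$ contains $-\log(1-x)$ for every $x\in(0,1)$ in the support of $\Lambda$.

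If $\Lambda$ is not lattice, these periods generate a dense group, and so $v(z)=z^{\alpha_c}$ on $(0,1]$. If $\Lambda$ is lattice, they generate $(\log\varrho)\mathbb Z$, and so $v(\varrho)=\varrho^{\alpha_c}$. These values do not depend on the subsequence. In the first case we obtain regular variation. In the second we obtain $u(\varrho y)/u(y)\to\varrho^{\alpha_c}$. As $u$ is monotone, either conclusion implies $\log u(y)/\log y\to\alpha_c$.
\end{proof}

\subsection{Coalescents without Dust}
\begin{Lemma}\label{Lnodust}
Suppose that $\theta=\infty$ and $c>p$, and let $\nu$ be a heavy solution. Then (\ref{CDI}) fails, $\bar\nu$ is slowly varying, and
\[
\log\bar\nu(N)\sim-(c-p)\sum_{n=2}^N\frac1{\gamma_n}.
\]
\end{Lemma}
\begin{proof}
Put $F=\bar\nu$, $T(x)=E[W\wedge x]$ and $\Xi(x)=E[\gamma_W;W\leqslant x]$. With $f(n)=n\wedge N$, equation (\ref{flux}) reads
\begin{equation}\label{trunc}
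\Xi(N)+R(N)=c\,E\big[(W_1+W_2)\wedge N-W\wedge N\big],
\end{equation}
where $R(N)=E[\sum_{k<N}(N-k)q_{W,k};W>N]$.

We first prove slow variation. The right-hand side of (\ref{trunc}) is at most $cT(N)$. So for every $K\geqslant2$,
\[
E[W;W\leqslant N]\leqslant K+\frac K{\gamma_K}\Xi(N)\leqslant K+\frac{cK}{\gamma_K}T(N).
\]
Since $T(N)\to\infty$ and $K/\gamma_K\to0$, we get $E[W;W\leqslant N]=o(T(N))$. In other words, $T(N)\sim NF(N)$. For a fixed integer $\ell\geqslant2$, we have $T(\ell N)\leqslant\ell T(N)$, and hence
\[
N\big(F(N)-F(\ell N)\big)\leqslant E[W;W\leqslant\ell N]=o(NF(N)).
\]
Thus $F$ is slowly varying. Moreover,
\[
N\big(2F(N)-F(N)^2\big)\leqslant E[(W_1+W_2)\wedge N]\leqslant2T(N),
\]
so the right-hand side of (\ref{trunc}) is asymptotic to $cNF(N)$.

Next we estimate $R(N)$. Since $q_{n,1}\geqslant p$, we have $R(N)\geqslant p(N-1)F(N)$. For an upper bound, note that
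\[
\binom nj\lambda_{n,j}=\frac{n(n-1)}{j(j-1)}P\big(\mathrm{Bin}(n-2,1-X)=n-j\big).
\]
For $n>N$, summing over $j\geqslant n-N+1$ gives
\[
\sum_{k\leqslant N}q_{n,k}\leqslant\Big(\frac n{n-N}\Big)^2P\big(\mathrm{Bin}(n-2,1-X)<N\big).
\]
Fix $\epsilon\in(0,1)$. The bound is at most $(1+1/\epsilon)^2$ when $n\geqslant(1+\epsilon)N$. By the law of large numbers and dominated convergence, its upper limit as $n/N\to\infty$ is at most $p$. So there is $\ell\geqslant2$ such that it is at most $p+\epsilon$ when $n\geqslant\ell N$. On $\{N<W\leqslant(1+\epsilon)N\}$, we bound the sum in $R(N)$ by $\gamma_W$. Altogether,
\[
R(N)\leqslant\Xi((1+\epsilon)N)-\Xi(N)+(1+1/\epsilon)^2N\big(F(N)-F(\ell N)\big)+(p+\epsilon)NF(N).
\]
Inserting the two bounds on $R(N)$ in (\ref{trunc}) gives
\[
\Xi(N)\leqslant(c-p+o(1))NF(N),\qquad\Xi((1+\epsilon)N)\geqslant(c-p-\epsilon+o(1))NF(N).
\]
As $F$ is slowly varying and $\epsilon$ is arbitrary, we conclude that $\Xi(N)\sim(c-p)NF(N)$.

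In particular, $\log\Xi(n)\sim\log n$ and $\Xi(n)/\Xi(n-1)\to1$. Using $F(n-1)-F(n)=(\Xi(n)-\Xi(n-1))/\gamma_n$, we get
\[
\log\frac{F(n-1)}{F(n)}=(c-p+o(1))\frac n{\gamma_n}\log\frac{\Xi(n)}{\Xi(n-1)}.
\]
The weights $n/\gamma_n$ are nonincreasing, and $\log\Xi(n)\sim\sum_{k\leqslant n}1/k$. Summation by parts therefore gives
\[
-\log F(N)=(c-p+o(1))\sum_{n=2}^N\frac1{\gamma_n}+O(1).
\]
Since $F(N)\to0$, the series diverges, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $c\geqslant\theta$. By (\ref{sqrt}), the transform of any solution with no atom at $\infty$ satisfies
\begin{equation}\label{half}
\liminf_{y\downarrow0}u(y)/\sqrt y>0.
\end{equation}
So no solution has finite mean. Together with Lemmas \ref{Lextreme} and \ref{Lbounds}(i), this proves (i). Part (ii) follows from (\ref{stay}), Lemma \ref{Lextreme}, and Lemma \ref{Lbounds}(ii) with $\mu=\delta_\infty$.

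Under (\ref{NU}), parts (i) and (ii) show that $\nu_0\neq\nu_\infty$. If $c\leqslant p$, the solution is unique by Lemma \ref{Lbounds}(iii). Two cases with $c>p$ remain.

If (\ref{CDI}) holds, then $\theta=\infty$, because $\gamma_n\leqslant\theta n$. No solution has an atom at $\infty$, and none is heavy by Lemma \ref{Lnodust}. So every solution has finite mean and equals $\nu_0$.

If $c\geqslant\theta$, a solution with no atom at $\infty$ would be heavy. Lemma \ref{Ldust} would then give $c=\theta$ and $u(y)=y^{1+o(1)}$, contradicting (\ref{half}). So every solution has an atom at $\infty$ and equals $\nu_\infty$.
\end{proof}

\section{Solutions with Infinite Mean to the RDE (\ref{RDE})}
Throughout this section we assume (\ref{NU}). We use the Schauder--Tychonoff theorem: a continuous map from a nonempty compact convex subset of a locally convex space to itself has a fixed point.

\subsection{Existence of a Heavy Solution}
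\begin{Lemma}\label{Lexist}
There is a heavy solution.
\end{Lemma}
\begin{proof}
Since $\nu_0\preceq\nu_\infty$ and $\nu_0\neq\nu_\infty$, we can choose $q$ with $u_0(1/2)<q<u_\infty(1/2)$. Let $\cS^{(n)}$ be the compact convex set of laws with mean at most $n$. For large $n$, Lemma \ref{Lbounds}(i) shows that
\[
(\mu,\epsilon)\mapsto\Big((1-\epsilon)G_c(\mu)+\epsilon\delta_n,\ \min\big\{1,(\epsilon+q-u_\mu(1/2))^+\big\}\Big)
\]
maps $\cS^{(n)}\times[0,1]$ to itself. This map is continuous, so it has a fixed point $(\mu_n,\epsilon_n)$.

If $\epsilon_n=0$, then $u_{\mu_n}(1/2)\geqslant q$. But $\mu_n$ is then a solution with finite mean, so $\mu_n=\nu_0$, a contradiction. If $\epsilon_n=1$, then $\mu_n=\delta_n$ and $1-2^{-n}\leqslant q$, which is false for large $n$. Hence $0<\epsilon_n<1$ and $u_{\mu_n}(1/2)=q$. A subsequential limit $(\mu,\epsilon)$ satisfies
\[
\mu=(1-\epsilon)G_c(\mu)+\epsilon\delta_\infty,\qquad u_\mu(1/2)=q.
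\]
Suppose that $\epsilon>0$. By Lemma \ref{Lbounds}(ii), $\mu$ dominates a solution with an atom at $\infty$, which must be $\nu_\infty$. This contradicts $q<u_\infty(1/2)$. So $\epsilon=0$, and $\mu$ is a solution different from $\nu_0$ and $\nu_\infty$.
\end{proof}

\subsection{Comparison of Heavy Solutions}
\begin{Lemma}\label{LZ}
Let $u$ be the transform of a heavy solution $\nu$, and let $Z=-\log M_\infty(u)$. Under every $P_y$, almost surely $\{Z<\infty\}=A$ and $\{Z=0\}=A_0$. If $\mu\in\cS$ and $u_\mu(y)/u(y)\to a\in[0,\infty]$ as $y\downarrow0$, then
\[
M_t(u_\mu)\to e^{-aZ}\quad\text{almost surely},
\]
where $e^{-aZ}$ means $\one_A$ for $a=0$ and $\one_{A_0}$ for $a=\infty$.
\end{Lemma}
\begin{proof}
By (\ref{sandwich}), $Z=\infty$ outside $A$. To show that $Z$ is finite on $A$, we compare with a larger branching rate. Choose $c'\in(c,\theta)$. By Lemma \ref{Lexist}, there is a heavy solution for the rate $c'$. Let $r$ be its transform. By Lemmas \ref{Ldust} and \ref{Lnodust} and (\ref{karamata}),
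\[
\lim_{y\downarrow0}\frac{\log r(y)}{\log u(y)}=\begin{cases}\alpha_{c'}/\alpha_c&\text{if }\theta<\infty,\\(c'-p)/(c-p)&\text{if }\theta=\infty.\end{cases}
\]
Take $c'$ so close to $c$ that this limit is less than $2$. Then $u^2=o(r)$, and there is $y_0>0$ such that
\[
\Delta:=cu^2+c'r^2-(c'-c)r\leqslant0\quad\text{on }[0,y_0].
\]
Equation (\ref{Gu}) says that $u$ is the $c$-resolvent of $c(2u-u^2)$. Hence $u(\xi_t)+c\int_0^tu(1-u)(\xi_z)dz$ is a martingale, and the same holds for $r$ with $c'$ in place of $c$. Adding the effect of the splits, which occur at rate $c$, we see that
\[
\sum_i(u+r)(\xi^i_t)-\int_0^t\sum_i\Delta(\xi_z^i)\,dz
\]
is a martingale.

Start the process $\sum_i(u+r)(\xi^i_t)$ at an integer time, and stop it when some particle is above $y_0$. The result is a nonnegative supermartingale, which has a finite limit. On $A$, for some integer starting time, it is never stopped. So $\sum_iu(\xi_t^i)$ stays bounded on $A$. Since also $\max_iu(\xi^i_t)\to0$ on $A$, we get $Z<\infty$ there.

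Now let $w(y)=P_y(Z>0)=\lim_k(1-E_y[e^{-kZ}])$. For each integer $k$, the function $1-E_y[e^{-kZ}]$ is the transform of a solution, by Lemma \ref{Llimit} with $\mu=\nu^{*k}$. So $w$ is also the transform of a solution. Its mean is infinite because $w\geqslant u$. The branching property gives
\[
M_t(w)=P_y(Z=0\mid\mathcal F_t)\to\one_{\{Z=0\}}.
\]
If this solution were heavy, the first part of the proof would give $M_\infty(w)>0$ on $A$. Then $Z=0$ on $A$ under every $P_y$, and so $u=u_0$, which is false. Therefore $w=u_\infty$, that is, $P_y(Z=0)=P_y(A_0)$. Since $A_0\subset\{Z=0\}$, the two events agree almost surely.

It remains to find the limit of $M_t(u_\mu)$. Outside $A$ it is $0$, and on $A_0$ it is $1$. On $A\setminus A_0$, we have $\max_i\xi_t^i\to0$ and $0<Z<\infty$. The claim follows there from $\log(1-u_\mu(y))/\log(1-u(y))\to a$.
\end{proof}

The next lemma is the main step of the classification. It shows that the ratio of two heavy solutions cannot oscillate, however slowly.

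\begin{Lemma}\label{Lratio}
Suppose that $\Lambda$ is not lattice, and let $u$ and $v$ be the transforms of two heavy solutions. Then $v(y)/u(y)$ has a limit in $[0,\infty]$ as $y\downarrow0$.
\end{Lemma}
\begin{proof}
We may assume that $u\neq v$. Exchanging them if necessary, we may also assume that
\[
\kappa:=\inf_{(0,1]}v/u<1.
\]
We will show that $v/u\to\kappa$. The ratio is slowly varying at $0$, by Lemmas \ref{Ldust} and \ref{Lnodust} and (\ref{karamata}).

Let $\cK f=\cL f+c(1-u)f$. The value $\cK f(y)$ is defined whenever $f$ is bounded, measurable, and smooth near $y\in(0,1)$. If in addition $f\geqslant0$ on $[0,1]$ and $f(y)=0$, then $\cK f(y)\geqslant0$. Put $k=v-\kappa u\geqslant0$. By (\ref{KPP}),
\begin{equation}\label{Kk}
\cK u=0,\qquad\cK k=cv(v-u).
\end{equation}
At a zero of $k$ in $(0,1)$ we would have $v<u$, and hence $\cK k<0$, which is impossible. As $k(1)=1-\kappa$, we conclude that $k>0$ on $(0,1]$.

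Since $c>p$ and $u(0+)=0$, we can choose $y_0,b\in(0,1)$ such that
\begin{equation}\label{choice}
c(1-u(y_0))>p+2\pi((1-b,1)).
\end{equation}
Suppose that $v/u$ does not tend to $\kappa$. By the uniform convergence theorem for slowly varying functions, there are $\epsilon\in(0,1-\kappa)$ and $y_n\downarrow0$, with $y_n<y_0$, such that
\begin{equation}\label{window}
k\geqslant\epsilon u\quad\text{on }[by_n,y_n]\cup[y_0,1].
\end{equation}
Here the bound on $[y_0,1]$ comes from the positivity of $k$, after decreasing $\epsilon$ if needed. Define the barrier
\[
h_n(y)=\big(u(y)+u(y_n)\big)\one_{\{y\geqslant by_n\}}.
\]
Concavity gives $u(by_n)\geqslant bu(y_n)$, so $h_n\leqslant(1+1/b)u$. With $\eta=\epsilon/(1+1/b)$, we thus have $\eta h_n\leqslant\epsilon u$ on $[0,1]$.

We claim that $\cK h_n>0$ on $(y_n,y_0)$. Write
\[
h_n=u+u(y_n)\one_{(0,1]}-\big(u+u(y_n)\big)\one_{(0,by_n)}.
\]
We have $\cL\one_{(0,1]}(y)=-p(1-y)$. The function subtracted in the last term is bounded by $2u(y_n)$. From $y>y_n$, its support can be reached only by a jump with $x\in(1-b,1)$. Hence, by (\ref{choice}),
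\[
\cK h_n(y)\geqslant u(y_n)\big[c(1-u(y))-p-2\pi((1-b,1))\big]>0,\qquad y\in(y_n,y_0).
\]

Let $\eta_n>0$ be the minimum of $k/h_n$ on $[y_n,y_0]$, attained at $y^*$. Suppose that $\eta_n<\eta$. By (\ref{window}), we then have $y^*\in(y_n,y_0)$, and $k-\eta_nh_n\geqslant0$ on all of $[0,1]$. This function vanishes at $y^*$, so $\cK(k-\eta_nh_n)(y^*)\geqslant0$. On the other hand, $k(y^*)<\epsilon u(y^*)$, so $v(y^*)<u(y^*)$ and $\cK k(y^*)<0$ by (\ref{Kk}). This contradicts $\cK h_n(y^*)>0$.

Thus $\eta_n\geqslant\eta$, and so $k\geqslant\eta u$ on $[y_n,1]$. The constant $\eta$ does not depend on $n$. Letting $n\to\infty$ gives $v/u\geqslant\kappa+\eta$ on $(0,1]$, contrary to the definition of $\kappa$.
\end{proof}

\begin{Lemma}\label{Lxlogx}
Suppose that $\theta<\infty$ and $\Lambda$ is not lattice. Let $u$ be the transform of a heavy solution. Then $y^{-\alpha_c}u(y)$ has a finite limit as $y\downarrow0$. The limit is positive if and only if $E[X^{-1}\log(1/X)]<\infty$.
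\end{Lemma}
\begin{proof}
Write $\alpha=\alpha_c\in(0,1)$. The function $w(y)=y^{-\alpha}u(y)$ is slowly varying by Lemma \ref{Ldust}. Define
\[
J(y)=\int_{(0,1)}(1-x)^\alpha\int_{y(1-x)}^yw(z)\frac{dz}z\,\pi(dx).
\]
Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence give $J(y)\sim Cw(y)$, where
\[
C=\int_{(0,1)}(1-x)^\alpha\log\frac1{1-x}\,\pi(dx)\in(0,\infty).
\]
By (\ref{conc}), we may differentiate under the integral. Using (\ref{dust}) and $\Phi(\alpha)=c$, we obtain
\[
yJ'(y)=y^{-\alpha}\int\big[(1-x)^\alpha u(y)-u(y(1-x))\big]\pi(dx)=y^{-\alpha}\big(B(y)-cu(y)^2\big).
\]
Thus
\[
(\log J)'(y)=\frac{w(y)}{J(y)}\left(\frac{B(y)}{yu(y)}-\frac{cu(y)}y\right).
\]
The function $u(y)/y$ is integrable at $0$, and $B\geqslant0$. So $J(0+)$ exists and is finite. It is positive if and only if
\[
\int_0^{1/4}\frac{B(y)}{yu(y)}dy=\int I(x)\pi(dx)<\infty,\quad\text{where}\quad I(x)=\int_0^{1/4}\frac{u(y+x(1-y))-u(y(1-x))}{u(y)}dy.
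\]
The function $I$ is bounded, because $1/u$ is integrable. Let $x<1/8$. The range $y<x$ contributes at most $u(2x)\int_0^xdy/u(y)=O(x)$, by Karamata's theorem. The monotone density theorem gives $u'(z)\asymp u(z)/z$ on $(0,1/2]$. For $x\leqslant y\leqslant1/4$, the numerator is the increment of $u$ over a subinterval of $[y/2,2y]$ of length $x$. So the integrand is of exact order $x/y$ in this range. Hence $I(x)\asymp x\log(1/x)$ for $x<1/8$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lexist}, we can fix a heavy solution $\nu_1$. Let $u$ be its transform, and let $Z$ be as in Lemma \ref{LZ}. For $a>0$ and an integer $k\geqslant a$, put
\[
\mu_{a,k}=(1-a/k)\delta_1+(a/k)\nu_1^{*k}.
\]
Its transform is asymptotic to $au$ at $0$. By Lemmas \ref{Llimit} and \ref{LZ}, there is a solution $\nu_a$ with
\begin{equation}\label{param}
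u_{\nu_a}(y)=1-E_y[e^{-aZ}].
\end{equation}
With the conventions of Lemma \ref{LZ}, this formula also holds for $a=0$ and $a=\infty$.

The map $a\mapsto\nu_a$ is continuous on $[0,\infty]$ by bounded convergence. It is injective, because $P_y(0<Z<\infty)=u_\infty(y)-u_0(y)$ is positive for some $y$. For $0<a<a'\leqslant k$, we have $\mu_{a,k}\preceq\mu_{a',k}$. The law of $N_1^s$ is monotone in the law of the sample sizes, so Lemma \ref{Llimit} gives $\nu_a\preceq\nu_{a'}$.

Let $v$ be the transform of any heavy solution. By Lemma \ref{Lratio}, $v/u$ tends to some $a\in[0,\infty]$. By Lemmas \ref{Lmart} and \ref{LZ}, $v$ is given by (\ref{param}) with this $a$. So the map is onto.

For $0<a'<\infty$, the solution $\nu_{a'}$ is heavy, since it differs from $\nu_0$ and $\nu_\infty$. The preceding argument and injectivity show that $u_{\nu_{a'}}/u\to a'$. By Lemmas \ref{Ldust} and \ref{Lnodust} and (\ref{karamata}), this is the relation $\bar\nu_{a'}(n)\sim a'\bar\nu_1(n)$. No other solution satisfies it. Statements (i) and (ii) follow from Lemmas \ref{Ldust}, \ref{Lnodust} and \ref{Lxlogx} and (\ref{karamata}).
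\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T3}]
Write $\alpha=\alpha_c\in(0,1)$. The measure $\pi$ is finite. At each point $(t,x)$ of the Poisson process, $\xi$ jumps to $\xi(1-x)$ with probability $1-\xi$, and to $\xi+x(1-\xi)$ otherwise. Before the first jump of the second kind, $\xi_t=yD_t\leqslant y$. So $P_y(\xi_Y\neq yD)\leqslant y\pi((0,1])/c$, and (\ref{Gu}) gives
\begin{equation}\label{smooth}
u_{G_c(\mu)}(y)=E\big[2u_\mu(yD)-u_\mu(yD)^2\big]+O(y),
\end{equation}
uniformly in $\mu\in\cS$ and $y\in(0,1]$. Also, $|(1-y)^n-e^{-ny}|\leqslant y$ for all $n$, so
\begin{equation}\label{laplace}
u_\mu(y)=\int_0^\infty ye^{-xy}\bar\mu(x)\,dx+O(y).
\end{equation}
For $H\in\mathcal H$, put $g_H(y)=\int_0^\infty ye^{-xy}H(x)dx$ for $y>0$, and $g_H(0)=0$. Then $g_H(\varrho y)=\varrho^\alpha g_H(y)$ and $g_H(y)\asymp y^\alpha$.

\textbf{Step 1: every heavy solution has a function $H$.} Let $\nu$ be heavy, with transform $u$, and put $w(z)=e^{\alpha z}u(e^{-z})$. Lemma \ref{Ldust} gives $\log w(z)=o(z)$. By (\ref{Dmom}),
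\[
\sigma(d\zeta)=2e^{-\alpha\zeta}P(-\log D\in d\zeta)
\]
is a probability measure on $[0,\infty)$ with $\sigma(\{0\})<1$. Let $(S_n,n\geqslant0)$ be the random walk from $0$ with step law $\sigma$. By (\ref{smooth}),
\[
w(z)=E[w(z+S_1)]+e(z),
\]
where $e$ is continuous and $e(z)=O(e^{-\delta z})$ for some $\delta>0$. Since $\sum_nE[e^{-\delta S_n}]<\infty$, the function
\[
\tilde w(z)=w(z)-\sum_{n\geqslant0}E[e(z+S_n)]=\lim_{n\to\infty}E[w(z+S_n)]
\]
is continuous and nonnegative. It satisfies $\tilde w(z)=E[\tilde w(z+S_1)]$ and $w(z)-\tilde w(z)=O(e^{-\delta z})$. It is not identically zero, because $\log w(z)=o(z)$. By the Lau--Rao theorem, $\tilde w$ has period $\log(1/\varrho)$. Extend it periodically to $\mathbb R$. Then
\[
g(y):=y^\alpha\tilde w(-\log y)=\lim_{j\to\infty}\varrho^{-j\alpha}u(\varrho^jy),\qquad y>0.
\]
The function $g$ is nondecreasing and nonzero, and $g(\varrho y)=\varrho^\alpha g(y)$. So $g(y)\asymp y^\alpha$, and $u\sim g$ at $0$.

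For $x\geqslant1$, we have $u(1/x)\geqslant(1-e^{-1})\bar\nu(x)$. Hence the functions $H_j(x)=\varrho^{-j\alpha}\bar\nu(x\varrho^{-j})$ are bounded by a fixed multiple of $x^{-\alpha}$. By (\ref{laplace}), $\int_0^\infty ye^{-xy}H_j(x)dx\to g(y)$ for all $y>0$. Helly's theorem and the uniqueness of Laplace transforms show that $H_j$ converges, at continuity points, to a right-continuous nonincreasing function $H$ with $g_H=g$. Since $H_{j+1}(x)=\varrho^{-\alpha}H_j(x/\varrho)$, we have $H\in\mathcal H$. Thus (\ref{lattail}) holds and $u\sim g_H$.

\textbf{Step 2: uniqueness.} A solution satisfying (\ref{lattail}) is heavy. By Step 1, two solutions with the same $H$ have transforms whose ratio tends to $1$. They are equal by Lemmas \ref{Lmart} and \ref{LZ}.

\textbf{Step 3: existence.} Let $H\in\mathcal H$ and $g=g_H$. Choose $\beta$ with $\alpha<\beta<\min\{2\alpha,1\}$. Consider the compact convex set
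\[
\mathcal C=\{\mu\in\cS:|u_\mu(y)-g(y)|\leqslant Ky^\beta\text{ for all }y\in(0,1]\}.
\]
Let $\mu$ be the law with $\bar\mu(n)=\min\{1,H(n)\}$ for $n\in\mathbb N^+$. It satisfies $\int_0^\infty|\bar\mu-H|dx<\infty$, so by (\ref{laplace}) it belongs to $\mathcal C$ when $K$ is large.

Since $D\in\{0,1,\varrho,\varrho^2,\ldots\}$, we have $2E[g(yD)]=2E[D^\alpha]g(y)=g(y)$. Also $b:=2E[D^\beta]<1$ by (\ref{Dmom}). For $z\in[0,1]$ and $z'\geqslant0$, we have $|2z-z^2-2z'|\leqslant2|z-z'|+z'^2$. Therefore (\ref{smooth}) gives, for every $\mu\in\mathcal C$,
\[
|u_{G_c(\mu)}(y)-g(y)|\leqslant bKy^\beta+C(y^{2\alpha}+y),
\]
where $C$ does not depend on $K$. For large $K$, the map $G_c$ thus sends $\mathcal C$ to itself, and so it has a fixed point $\nu\in\mathcal C$. This solution has $u_\nu\sim g_H$ and is therefore heavy. Let $H'$ be its function from Step 1. Then $g_{H'}\sim g_H$ at $0$. The scaling relation gives $g_{H'}=g_H$, so $H'=H$.
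\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\begin{proof}[Proof of Theorem \ref{T4}]
For (i), we drop the assumption (\ref{NU}) and suppose that it fails. Then $\nu_0=\nu_\infty$ by Theorem \ref{T1}. By Lemma \ref{Llimit} and the proof of Lemma \ref{Lextreme}, the result holds when all $n_k=1$ and when all $n_k=\infty$. Given the species tree, the numbers of lineages are stochastically increasing in the sample sizes. So the joint distribution function for arbitrary sample sizes lies between those of the two extreme cases, and (i) follows.

For (ii), suppose that $\bar\mu(n)/\bar\nu(n)\to a\in\{0,1,\infty\}$. Since $\nu$ has infinite mean, (\ref{abel}) gives $u_\mu(y)/u_\nu(y)\to a$ as $y\downarrow0$. By Lemma \ref{LZ}, $M_t(u_\mu)$ converges to $\one_A$, $M_\infty(u_\nu)$ or $\one_{A_0}$ respectively. The result follows from Lemmas \ref{Lmart}, \ref{Llimit} and \ref{Lextreme}.
\end{proof}

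\end{document}
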